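\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,esint}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lma}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{claim}{Claim}[section]
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\Ric}{\mathrm{Ric}}
\newcommand{\Rm}{\mathrm{Rm}}
\newcommand{\Vol}{\mathrm{Vol}}
\newcommand{\inj}{\mathrm{inj}}
\newcommand{\dv}{\,d\mathrm{vol}}
\newcommand{\F}{\mathrm{F}}
\newcommand{\e}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\DeclareMathOperator{\dvg}{div}

\begin{document}

\title[Form-bounded curvature and Ricci flow]{Ricci flow under form-bounded curvature and small curvature concentration}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct a complete Ricci flow from every complete manifold on which $|\Rm|$ is bounded, as a quadratic form, by a small multiple of $-\Delta$ plus a constant. We deduce that the smoothing theorem of Chan, Huang and Lee needs only a lower bound $v$ on volume ratios and the bound $\int|\Rm|^{n/2}\le c(n)v$ on balls. No pointwise curvature bound is assumed, and volume doubling, the upper volume bound and the Sobolev inequality become conclusions. In particular, a complete manifold with a Euclidean Sobolev inequality and small curvature concentration is diffeomorphic to $\R^n$, and all its balls have almost Euclidean volume.
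\end{abstract}

\maketitle

\section{Introduction}

Let $(M^n,g_0)$ be a complete Riemannian manifold. A basic problem is to decide which weak curvature bounds force $M$ to resemble Euclidean space. Among the norms $\|\Rm\|_{L^p}$, the scale invariant one, $p=n/2$, is called the curvature concentration. Cheeger \cite{Cheeger} studied it by elliptic methods on non-collapsed manifolds with a Ricci lower bound. Yang \cite{Yang} used the Ricci flow to smooth metrics of small concentration, assuming also an $L^p$ bound on $\Ric$ with $p>n/2$. Chan, Chen and Lee \cite{CCL} obtained scale invariant smoothing estimates for flows of bounded curvature.

Chan, Huang and Lee \cite[Theorem 1.1]{CHL} constructed such a flow from initial data of unbounded curvature. For $n\ge4$ they assume, besides small concentration on unit balls, lower bounds on the scalar curvature and the local entropy, volume doubling, an upper bound on volume ratios, and a qualitative Ricci lower bound. Martens \cite{M2} removed the scalar curvature assumption. M.-C.~Lee and T.-K.~Lee \cite{LL} removed the Ricci assumption and localized the construction for $n\geq3$. Their theorem assumes a Sobolev inequality and an upper bound on volume ratios, and its smallness threshold depends on both. Martens \cite{M2} suggested that the upper volume bound should be redundant, and \cite{LL} asks the same about the associated gap theorem. Under global hypotheses, Chau and Martens do without this bound when $g_0$ has bounded curvature \cite{CM1}, or is equivalent to a metric of bounded curvature and satisfies a Morrey-type condition \cite{CM2}.

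We remove the upper volume bound in general. We also replace the Sobolev inequality by a lower bound on volume ratios. Throughout, a ball of radius $\infty$ means $M$.

\begin{thm}\label{main}
For $n\ge3$ there are $\e_0,T_0,C>0$, depending only on $n$, with the following property. Let $(M^n,g_0)$ be complete, and let $v>0$, $r\in(0,\infty]$ and $\e\in(0,\e_0]$. Suppose that for all $x\in M$,
\begin{enumerate}
\item[(i)] $\Vol_{g_0}B_{g_0}(x,s)\ge vs^n$ for $0<s<r$;
\item[(ii)] $\displaystyle\int_{B_{g_0}(x,r)}|\Rm(g_0)|^{n/2}\dv_{g_0}\le v\,\e^{n/2}$.
\end{enumerate}
Then there is a complete Ricci flow $g(t)$, $t\in[0,T_0r^2)$, with $g(0)=g_0$, such that for all $x\in M$ and $t>0$,
\begin{enumerate}
\item[(a)] $|\Rm|(x,t)\le C\e t^{-1}$ and $\inj_{g(t)}(x)\ge C^{-1}v\sqrt t$;
\item[(b)] $\displaystyle\Big(\int_{B_{g(t)}(x,r)}|\Rm(g(t))|^{n/2}\dv_{g(t)}\Big)^{2/n}\le C\e$;
\item[(c)] $|d_{g(t)}(x,y)^{2/n}-d_{g_0}(x,y)^{2/n}|\le C\e t^{1/n}$ if $d_{g_0}(x,y)<r/256$.
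\end{enumerate}
Moreover, the initial metric satisfies
\begin{equation}\label{main-doubling}
\Vol_{g_0}B_{g_0}(x,2s)\le C\,\Vol_{g_0}B_{g_0}(x,s)\le C^2s^n\qquad(0<s<r),
\end{equation}
and, for all $\varphi\in C_c^\infty(B_{g_0}(x,r/2))$,
\begin{equation}\label{main-sobolev}
\|\varphi\|_{L^{2n/(n-2)}}^2\le Cv^{-2/n}\int\big(|\nabla\varphi|^2+r^{-2}\varphi^2\big)\dv_{g_0}.
\end{equation}
\end{thm}

A lower bound on the local entropy gives a Sobolev inequality \cite[Lemma 2.3]{CHL}, and a Sobolev inequality gives (i), see \cite[Lemma 2.2]{Hebey}. A scalar curvature bound $\mathcal R\ge-\lambda$ with $\lambda\ge0$ is preserved by every complete Ricci flow \cite{Chen}. Thus all the conclusions of \cite[Theorem 1.1]{CHL} follow from two of its five hypotheses, and one of these two has been weakened. There is also a local version, see Remark~\ref{rem-local}.

Theorem~\ref{main} is deduced from an existence theorem which needs no non-collapsing. For $\delta>0$ and $K\ge0$, we say that a metric $g$ satisfies the \emph{form bound} $\F(\delta,K)$ on an open set $U$ if
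\[
\int|\Rm|\,\varphi^2\dv_g\le\delta\int|\nabla\varphi|^2\dv_g+K\int\varphi^2\dv_g
\quad\text{for all }\varphi\in C_c^\infty(U).
\]
Conditions of this type on the negative part of $\Ric$ were studied by Carron \cite{Carron}.

\begin{thm}\label{form}
For $n\ge2$ there are $\delta_0,c,C>0$, depending only on $n$, with the following property. Let $(M^n,g_0)$ be complete and $r\in(0,\infty]$. Suppose that $\F(\delta,K)$ holds on every ball of radius $r$, with $\delta\le\delta_0$. Put $T=c\min\{r^2,K^{-1}\}\in(0,\infty]$. Then there is a complete Ricci flow $g(t)$, $t\in[0,T)$, with $g(0)=g_0$ and
\[
|\Rm(g(t))|\le C(\delta t^{-1}+K).
\]
Moreover, $g(t)$ satisfies $\F\big(\delta,C(K+\delta r^{-2})\big)$ on every $g(t)$-ball of radius $r/4$.
\end{thm}

The hypothesis holds for every $\delta$ when $|\Rm|\le K$, which is the setting of Shi \cite{Shi}. By H\"older's inequality it also follows from a Sobolev inequality and small concentration. Unlike small concentration, it survives products with arbitrary flat manifolds. The case $K=0$, $r=\infty$ leads to the following gap theorem, in which $\omega_n$ is the volume of the Euclidean unit ball.

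\begin{thm}\label{gap}
After decreasing $\delta_0(n)$ and $\e_0(n)$, the following hold for every complete $(M^n,g_0)$.
\begin{enumerate}
\item[(a)] If $\F(\delta_0,0)$ holds on $M$, then the universal cover of $M$ is diffeomorphic to $\R^n$.
\item[(b)] If the hypotheses of Theorem~\ref{main} hold with $r=\infty$, then $M$ is diffeomorphic to $\R^n$, and for all $x\in M$ and $s>0$,
\[
\Big|\frac{\Vol_{g_0}B_{g_0}(x,s)}{\omega_ns^n}-1\Big|\le C(n)\e .
\]
\end{enumerate}
\end{thm}

The Euclidean Sobolev inequality $\|\varphi\|^2_{L^{2n/(n-2)}}\le C_S\|\nabla\varphi\|^2_{L^2}$ gives (i) with $r=\infty$ and $v=c(n)C_S^{-n/2}$, see \cite[Section 3.1]{SC}. So part (b) applies whenever $C_S\|\Rm\|_{L^{n/2}(M)}$ is below a dimensional constant. This answers the question in \cite{LL}, and it removes the additional hypotheses on $g_0$ from the existence and diffeomorphism statements of \cite{CM1,CM2}.

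\begin{rem}
The linear dependence on $v$ in (ii) is optimal for an existence time depending only on $n$. Take $r=1$ and the product of a round $2$-sphere of radius $\rho$ with a flat cubical $(n-2)$-torus of side $\sigma$. As $\sigma\to0$, both $v$ and $\int|\Rm|^{n/2}$ are comparable to $\sigma^{n-2}$, while the flow becomes singular at time $\rho^2/2$. As $\rho$ is arbitrary, the right side of (ii) cannot be replaced by a function $\psi(v)$ with $\psi(v)/v\to\infty$ as $v\to0$. Thresholds with the same scaling as ours appear in \cite{CM1,M1}.
\end{rem}

The works \cite{CCL,CHL,M2,LL} propagate a Sobolev inequality by means of Perelman's entropy, and use the upper volume bound in covering arguments. We instead turn the form bound into a pointwise inequality for a one-form, evolve this one-form by a damped heat equation, and apply the maximum principle. The flow is then built by the extension scheme of Hochard \cite{Hochard} and Simon--Topping \cite{ST2}, which is also used in \cite{LL}. The second new ingredient is the distance estimate (c), which comes from an $L^{n/2}$ bound for the curvature along minimizing geodesics.

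Section~\ref{sec-form} introduces the one-form, and Section~\ref{sec-pseudo} uses it to prove a pseudolocality theorem. Theorems~\ref{form}, \ref{main} and \ref{gap} are proved in Sections~\ref{sec-exist}, \ref{sec-conc} and \ref{sec-app} respectively.

\section{An auxiliary one-form}\label{sec-form}

Manifolds are smooth, connected and without boundary. They are complete only when we say so. Along a Ricci flow we write $d_t$, $B_t$, $\Vol_t$ for the quantities of $g(t)$, and we set $g_0=g(0)$, $\Box=\partial_t-\Delta_{g(t)}$ and $u=|\Rm|$. The letter $C$ denotes constants depending only on $n$. We have $|\Ric|\le\sqrt n\,u$, $|\mathcal R|\le nu$, and
\begin{equation}\label{box-u}
\Box u\le c_0u^2,\qquad c_0=c_0(n).
\end{equation}
This holds classically where $u>0$. Where $u=0$ it holds in the barrier sense, with the zero function as lower barrier.

The first lemma is the classical ground state description of a form bound, compare \cite{MV}.

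\begin{lma}\label{ground}
Let $U$ be an open subset of $(M,g)$.
\begin{enumerate}
\item[(a)] If a smooth one-form $X$ satisfies $|\Rm|+\delta(|X|^2-\dvg X)\le K$ on $U$, then $\F(\delta,K)$ holds on $U$.
\item[(b)] Suppose that $\F(\delta,K)$ holds on $U$. Let $K'>K$, and let $D\Subset U$ be a connected open set with smooth, possibly empty, boundary. Then some smooth one-form $X$ on $D$ satisfies $|\Rm|+\delta(|X|^2-\dvg X)<K'$.
\end{enumerate}
\end{lma}

\begin{proof}
Part (a) follows from
\[
\int(\dvg X-|X|^2)\varphi^2=-\int\big(2\varphi\langle X,d\varphi\rangle+|X|^2\varphi^2\big)\le\int|\nabla\varphi|^2 .
\]
For (b), choose a smooth $V$ with $|\Rm|<V<|\Rm|+K'-K$ on $\overline D$. The first Dirichlet eigenvalue of $-\delta\Delta+K'-V$ on $D$ is non-negative. Let $\psi>0$ be a first eigenfunction and put $X=-d\log\psi$. Then $\delta(|X|^2-\dvg X)=\delta\Delta\psi/\psi\le K'-V$.
\end{proof}

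For $X=df$, the quantities in the next lemma are of the kind used in Li--Yau estimates and in \cite{Perelman}. The cubic damping term is what will allow us to localize.

\begin{lma}\label{evolution}
Along a Ricci flow, let $X$ be a one-form solving
\begin{equation}\label{X-eq}
\partial_tX=\Delta X-\Ric(X)-\mu|X|^2X,\qquad\mu=\frac1{5n},
\end{equation}
where $\Delta$ is the connection Laplacian. Then $Q_\pm=\delta(|X|^2\pm\dvg X)$ satisfy
\[
\Box Q_\pm\le2n\delta u^2-\frac{Q_\pm^2}{6n\delta}.
\]
\end{lma}

\begin{proof}
We have $\partial_tg^{ij}=2R^{ij}$, and $g^{ij}\partial_t\Gamma_{ij}^k=0$ by the contracted Bianchi identity. Also $\dvg(\Delta X-\Ric(X))=\Delta\dvg X$. Hence
\begin{align*}
\Box|X|^2&=-2|\nabla X|^2-2\mu|X|^4,\\
\Box\dvg X&=2\langle\Ric,\nabla X\rangle-\mu\dvg(|X|^2X).
\end{align*}
The terms in the second line are bounded by
\begin{align*}
2|\langle\Ric,\nabla X\rangle|&\le\tfrac12|\nabla X|^2+2nu^2,\\
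\mu|\dvg(|X|^2X)|&\le3\sqrt n\,\mu|X|^2|\nabla X|\le\tfrac12|\nabla X|^2+\mu|X|^4 .
\end{align*}
Therefore
\[
\Box(|X|^2\pm\dvg X)\le2nu^2-\frac{(\dvg X)^2}{n}-\frac{|X|^4}{5n}
\le2nu^2-\frac{(|X|^2\pm\dvg X)^2}{6n},
\]
by the Cauchy--Schwarz inequality.
\end{proof}

\section{Pseudolocality under a form bound}\label{sec-pseudo}

We recall two distance estimates, from \cite[Corollary 3.3]{ST1} and \cite[Lemma 8.3]{Perelman}. For the passage from barriers to distributions, see \cite[Appendix A]{MMU}.

\begin{lma}\label{balls}
There is $\beta(n)\ge1$ with the following property. Let $g(t)$, $t\in[0,T]$, be a Ricci flow with $B_0(x_0,r)\Subset M$ and $u\le1/t$ on $B_0(x_0,r)$. Put $\rho=d_t(x_0,\cdot)+\beta\sqrt t$. Then $d_0(x_0,\cdot)\le\rho$ on $\{\rho<r\}$. Moreover $\Box\rho\ge0$ on $\{\rho<r,\ d_t(x_0,\cdot)>\sqrt t\}$, in the barrier and distributional senses.
\end{lma}

\begin{thm}\label{pseudo}
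For $n\ge2$ there are $\alpha(n),\tau(n)\in(0,1)$ with the following property. Let $g(t)$, $t\in[0,T]$, be a Ricci flow on $M^n$ with $B_0(x_0,r)\Subset M$ and $T\le\tau r^2$. Suppose that
\begin{enumerate}
\item[(i)] $g_0$ satisfies $\F(\delta,K)$ on $B_0(x_0,r)$;
\item[(ii)] $u\le a/t$ on $B_0(x_0,r)\times(0,T]$, where $\max\{\delta,KT\}\le a\le\alpha$.
\end{enumerate}
Put $K_1=2K+ar^{-2}$. Then for $t\in(0,T]$,
\begin{enumerate}
\item[(a)] $g(t)$ satisfies $\F(\delta,K_1)$ on $B_t(x_0,r/4)$;
\item[(b)] $u\le24n\delta t^{-1}+2K_1$ on $B_t(x_0,r/8)$;
\item[(c)] if $n\ge3$, then
\[
\int_{B_t(x_0,r/8)}(u-ar^{-2})_+^{n/2}\dv_t\le2\int_{B_0(x_0,r)}|\Rm(g_0)|^{n/2}\dv_0 .
\]
\end{enumerate}
\end{thm}

\begin{proof}
By scaling, let $r=1$. Set
\[
\alpha=\frac1{24n(c_0+1)},\qquad b=\frac1{12na},\qquad K'=K+\frac a4 .
\]

Choose a smooth connected domain $D$ with $\overline{B_0(x_0,3/4)}\subset D\Subset B_0(x_0,1)$. Multiply the one-form of Lemma~\ref{ground}(b) by a function in $C_c^\infty(D)$ equal to $1$ near $\overline{B_0(x_0,3/4)}$. Solve \eqref{X-eq} on $D$ with this initial value and with $X=0$ on $\partial D$. Since $\Box|X|^2\le0$, the solution of this semilinear parabolic system stays bounded, so it is smooth on $\overline D\times[0,T]$. Define $Q_\pm$ as in Lemma~\ref{evolution}. Then
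\begin{equation}\label{initial}
u+Q_-<K'\quad\text{on }\overline{B_0(x_0,3/4)}\times\{0\}.
\end{equation}

Next we construct barriers. Fix a smooth non-decreasing function $P$ on $[0,3/4)$ which equals a constant $A\ge1$ on $[0,1/2]$, tends to $\infty$ at $3/4$, and satisfies $P''\le P^2$ and $(P^2)''\le P^3$. To obtain it, take a positive non-decreasing function which is constant on $[0,1/2]$ and equals $(3/4-s)^{-2}$ near $3/4$, and multiply it by a large constant. Choose $\tau$ with
\begin{equation}\label{tau}
(\beta+1)\sqrt\tau\le\tfrac18,\qquad192nA^2\tau\le1 .
\end{equation}
With $\rho$ as in Lemma~\ref{balls}, put $P_1=P(\rho)$ on $\{\rho<3/4\}$ and $P_2=4P(2\rho)$ on $\{\rho<3/8\}$. Both are constant near $\{d_t(x_0,\cdot)\le\sqrt t\}$. Hence $\Box P_i\ge-P_i^2$ and $\Box P_i^2\ge-P_i^3$. Since $P_i\le\frac1{2t}+\frac t2P_i^2$, the functions $\Phi_i=tP_i^2/b$ satisfy
\begin{equation}\label{barrier}
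\Box\Phi_i\ge\frac{\Phi_i}t-P_i\Phi_i\ge\frac{\Phi_i}{2t}-\frac b2\Phi_i^2 .
\end{equation}
By \eqref{tau}, $\Phi_1\le a/16$ on $\{\rho\le1/2\}$ and $\Phi_2\le a$ on $\{\rho\le1/4\}$. Also $B_t(x_0,1/4)\subset\{\rho<1/2\}$ and $B_t(x_0,1/8)\subset\{\rho<1/4\}$.

\begin{claim}\label{claim-form}
We have $u+Q_-\le K_1$ on $\{\rho\le1/2\}$.
\end{claim}

\begin{proof}[Proof of Claim]
Let $k(t)=K'(1+t/T)$ and $Z=u+Q_--k$. Our choices give $c_0+2n\delta\le b$ and $2b\le(6n\delta)^{-1}$. Since $K'T\le5a/4$, they also give $2bk^2\le8bK'^2\le K'/T$. By \eqref{box-u} and Lemma~\ref{evolution},
\[
\Box Z\le b\big(u^2-2Q_-^2-2k^2\big)\le b\big(u^2-(k-Q_-)^2\big)=2buZ-bZ^2 .
\]
As $2bu\le\frac1{4t}$, we get $\Box Z\le\frac Z{4t}-bZ^2$ wherever $Z\ge0$.

By \eqref{initial} and compactness, $Z<0$ on $\{\rho<3/4\}$ for small $t$. For $t$ bounded away from $0$, the function $Z$ is bounded and $\Phi_1\to\infty$ as $\rho\to3/4$. So if $Z<\Phi_1$ fails, there is a first time and an interior point at which $Z=\Phi_1>0$. At this point \eqref{barrier} gives, in the barrier sense,
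\[
0\le\Box(Z-\Phi_1)\le-\frac{\Phi_1}{4t}-\frac b2\Phi_1^2<0 .
\]
Hence $Z<\Phi_1$. On $\{\rho\le1/2\}$ this gives $u+Q_-\le2K'+a/16\le K_1$.
\end{proof}

By Lemma~\ref{ground}(a), $g(t)$ satisfies $\F(\delta,K_1)$ on $\{\rho(\cdot,t)<1/2\}$. This proves (a).

Since $Q_++Q_-\ge0$, the claim also gives $u\le Q_++K_1$. On $\{\rho<3/8\}$ we compare $Q_+$ with
\[
\Psi=K_1+12n\delta(t^{-1}+P_2),
\]
which tends to $\infty$ as $t\to0$ or $\rho\to3/8$. At a first point where $Q_+=\Psi$ we would have $u\le2Q_+$. Using $\delta\le\frac1{10n}$, we would then get
\[
\Box Q_+\le\Big(8n\delta-\frac1{6n\delta}\Big)Q_+^2\le-\frac{\Psi^2}{12n\delta}<-12n\delta(t^{-2}+P_2^2)\le\Box\Psi,
\]
which is impossible. Hence $u\le\Psi+K_1$. On $\{\rho\le1/4\}$ we have $P_2=4A\le1/t$, and (b) follows.

For (c), let $w=(u-\Phi_2)_+$ on $\{\rho<3/8\}$, extended by zero. For $t>0$ this function is locally Lipschitz, with compact support in $\{\rho(\cdot,t)<3/8\}$. Where $w>0$ we have $\Phi_2<a/t$, so \eqref{barrier} gives $\Box\Phi_2\ge\Phi_2/(4t)\ge c_0u\Phi_2$. Therefore $\Box w\le c_0uw$ on $\{w>0\}$, in the sense of distributions. Let $p=n/2$. Test with $p(w^{p-1}-\eta)_+$ and let $\eta\downarrow0$. In time-integrated form we obtain
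\[
\frac d{dt}\int w^p\dv_t\le-\frac{4(p-1)}p\int|\nabla w^{p/2}|^2\dv_t+c_1\int uw^p\dv_t,
\]
where $c_1=pc_0+n$. Apply $\F(\delta,K_1)$ to $w^{p/2}$. Since $c_1\delta\le1\le4(p-1)/p$, the right side is at most $c_1K_1\int w^p\dv_t$. Finally $c_1K_1T\le3c_1a\le\log2$, and
\[
\limsup_{t\to0}\int w^p\dv_t\le\int_{B_0(x_0,1)}|\Rm(g_0)|^p\dv_0 .
\]
As $(u-a)_+\le w$ on $\{\rho\le1/4\}$, this proves (c).
\end{proof}

\section{Construction of the Ricci flow}\label{sec-exist}

We use the following consequence of Hochard's conformal completion \cite{Hochard} and Shi's theorem \cite{Shi}. It requires no injectivity radius bound.

\begin{lma}[{\cite[Proposition 4.2]{LT}}]\label{extend}
There is $\Lambda(n)\ge1$ with the following property. If $(N^n,h)$ satisfies $|\Rm(h)|\le\sigma^{-2}$, then on $\{x\in N:B_h(x,\sigma)\Subset N\}$ there is a smooth Ricci flow $h(t)$, $t\in[0,\sigma^2/\Lambda]$, with $h(0)=h$ and $|\Rm(h(t))|\le\Lambda\sigma^{-2}$.
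\end{lma}

\begin{prop}\label{local}
There is $L(n)\ge\alpha^{-1}$ with the following property. Let $B_0(x_0,R)\Subset M$ and $T>0$. Suppose that $g_0$ satisfies $\F(\delta,K)$ on $B_0(x,s)$ whenever $s\le L\sqrt T$ and $d_0(x_0,x)+s\le R$. If
\[
L(\delta+KT)\le a\le L^{-1},
\]
then there is a Ricci flow on $B_0(x_0,R-L\sqrt{T/a})\times[0,T]$, starting from $g_0$, with $u\le a/t$.
\end{prop}

\begin{proof}
Let $\ell^2=\max\{\tau^{-1},8\Lambda\}$ and take $L\ge\max\{\ell,96n\Lambda,\alpha^{-1}\}$. Put $t_j=2^{j-m}T$ for $0\le j\le m$. We construct flows on $B_0(x_0,R_j)\times[0,t_j]$ with
\begin{equation}\label{induct}
u\le\frac a{2\Lambda t}.
\end{equation}
Lemma~\ref{extend}, applied with small $\sigma$ to a relatively compact neighbourhood of $\overline{B_0(x_0,R)}$, gives a short flow of bounded curvature. So for $m$ large we may start with $R_0=R$.

Given the $j$-th flow, apply Lemma~\ref{extend} to $N=B_0(x_0,R_j)$ and $h=g(t_j)$, with $\sigma^2=2\Lambda t_j/a$. By Lemma~\ref{balls}, the new flow is defined on $B_0(x_0,R_j-\sigma-\beta\sqrt{t_j})$. It exists for a time $2t_j/a\ge t_j$, with curvature at most $a/(2t_j)$. On this ball we have thus extended $g(t)$ to $[0,t_{j+1}]$ with $u\le a/t$. The extension is smooth across $t_j$, since the equation determines all time derivatives there.

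Put $R_{j+1}=R_j-\sigma-\beta\sqrt{t_j}-\ell\sqrt{t_{j+1}}$. For $x\in B_0(x_0,R_{j+1})$, Theorem~\ref{pseudo}(b) on $B_0(x,\ell\sqrt{t_{j+1}})\times[0,t_{j+1}]$ gives
\[
t\,u(x,t)\le24n\delta+4KT+\frac{2a}{\ell^2}\le\frac{24na}L+\frac a{4\Lambda}\le\frac a{2\Lambda}.
\]
This restores \eqref{induct}. Finally $R-R_m\le C\sum_j\sqrt{t_j/a}\le C\sqrt{T/a}$, with $C$ independent of $L$ and $m$. We enlarge $L$ so that $L\ge C$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{form}]
Take $\delta_0=c=\min\{\tau,(2L^2)^{-1}\}$ and $a=L(\delta+KT)$, where $KT=0$ if $K=0$. Proposition~\ref{local} gives flows $g_i(t)$ on $B_0(x_0,i)\times[0,T_i]$, with $T_i\uparrow T$, which start from $g_0$ and satisfy $u\le a/t$.

Their curvatures are locally uniformly bounded up to $t=0$. Indeed, if $|\Rm(g_0)|\le K_x$ on $B_0(x,1)$, then $\F(\delta',K_x)$ holds there for every $\delta'>0$. For large $i$, Theorem~\ref{pseudo}(b) then gives $|\Rm(g_i)|(x,t)\le4K_x+2a$ for $t\le\min\{\tau,a/K_x,T_i\}$. By Shi's local estimates with initial derivative bounds \cite[Theorem 14.16]{Chow}, a subsequence converges locally smoothly to a Ricci flow on $M\times[0,T)$ with $g(0)=g_0$ and $u\le a/t$. It is complete by Lemma~\ref{balls}.

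Now apply Theorem~\ref{pseudo} to this flow on balls of radius $r$, or on arbitrarily large balls if $r=\infty$. Since $ar^{-2}\le L(\delta r^{-2}+K)$ and $t\le r^2$, parts (a) and (b) give the stated estimates.
\end{proof}

\section{Non-collapsed metrics with small curvature concentration}\label{sec-conc}

Let $n\ge3$ and $p=n/2$. We call a ball $B_0(x_0,r)\Subset M$ \emph{$(v,\e)$-regular} if
\[
\int_{B_0(x_0,r)}|\Rm(g_0)|^{p}\dv_0\le v\e^{p}
\]
and $\Vol_0B_0(x,s)\ge vs^n$ whenever $d_0(x_0,x)+s\le r$. All these balls $B_0(x,s)$ are then $(v,\e)$-regular, and $v\le\omega_n$. We first study regular balls on which a form bound is already known. An induction on scales will then show that the form bound is automatic.

\begin{prop}\label{distortion}
There are $\alpha_1(n),\tau_1(n)>0$ with the following property. In the setting of Theorem~\ref{pseudo}, suppose that $a\le\alpha_1$, $T\le\tau_1r^2$, and $B_0(x_0,r)$ is $(v,a)$-regular. Let $\Omega=B_0(x_0,r/128)$. Then for $t\in(0,T]$,
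\begin{enumerate}
\item[(a)] $\Vol_tB_t(x_0,\sqrt t)\ge2^{-n-1}vt^{n/2}$;
\item[(b)] $|d_t(x,y)^{2/n}-d_0(x,y)^{2/n}|\le Cat^{1/n}$ for $x,y\in\Omega$;
\item[(c)] $|\Vol_tE/\Vol_0E-1|\le Ca$ for Borel $E\subset\Omega$ with $\Vol_0E\ge v(\sqrt t/2)^n$;
\item[(d)] $\int_\Omega(u-ar^{-2})_+^{p}\dv_t\le2va^{p}$.
\end{enumerate}
\end{prop}

\begin{proof}
Put $\kappa(y,t)=t^{-n/2}\Vol_tB_t(y,\sqrt t)$, $\ell=\max\{32,\tau^{-1/2}\}$ and $\tau_1=(8\ell)^{-2}$. We take $\alpha_1$ so small that, in $B_0(x_0,r)$ and over any time interval $[t/4,t]$, lengths change by a factor at most $5/4$ and volumes by a factor at most $2$. We will decrease it further below.

\begin{claim}\label{conditional}
Let $d_0(x_0,x)+s\le r$, $t_1\le T$ and $\ell\sqrt{t_1}\le s$. Suppose that $\kappa\ge4^{-n-1}v$ on $B_0(x,s/2)\times(0,t_1]$. Then for $t\le t_1$, the estimate in (b) holds for all $y\in B_0(x,s/32)$, the estimate in (c) holds with $B_0(x,s/32)$ in place of $\Omega$, and
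\[
B_0(x,s/32)\subset B_t(x,s/16),\qquad\kappa(x,t)\ge2^{-n-1}v .
\]
\end{claim}

\begin{proof}[Proof of Claim]
Let $w=(u-as^{-2})_+$. Theorem~\ref{pseudo}(c), applied on $B_0(x,s)$, gives
\begin{equation}\label{w-bound}
\int_{B_t(x,s/8)}w^p\dv_t\le2va^p\qquad(t\le t_1).
\end{equation}
Suppose that $0<d_t(x,y)\le s/16$, and let $\gamma$ be a minimizing $g(t)$-geodesic from $x$ to $y$. By Lemma~\ref{balls}, $\gamma\subset B_0(x,s/2)$. For $z\in\gamma$ and $t'\in[t/2,t]$ we have $B_t(z,\sqrt t)\subset B_{t'}(x,s/8)$.

During $[t/2,t]$ the metrics are uniformly equivalent, $u\le2/t$, and $\Box u\le2c_0u/t$. We apply the parabolic mean value inequality at scale $\sqrt t$. It follows by Moser iteration from the volume-normalized local Sobolev inequality for $g(t)$, see \cite[Chapter 5]{SC}, so its constant depends only on $n$. We get
\begin{align*}
u(z,t)^p&\le\frac C{t\,\Vol_tB_t(z,\sqrt t)}\int_{t/2}^t\int_{B_t(z,\sqrt t)}u^p\dv_{t'}\,dt'\\
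&\le Ca^ps^{-n}+\frac C{vt^{1+n/2}}\int_{t/2}^t\int_{B_t(z,\sqrt t)}w^p\dv_{t'}\,dt'.
\end{align*}
Since $\gamma$ is minimizing, the points $z\in\gamma$ for which $B_t(z,\sqrt t)$ contains a given point form a set of length at most $2\sqrt t$. Integrating along $\gamma$, and using \eqref{w-bound} and $t\le s^2$, we find
\[
\int_\gamma u^p\le Ca^ps^{1-n}+Ca^pt^{(1-n)/2}\le Ca^pt^{(1-n)/2}.
\]
By H\"older's inequality, for almost every such $t$,
\[
\Big|\frac d{dt}d_t(x,y)\Big|\le\sqrt n\int_\gamma u\le Ca\,t^{\frac1n-1}d_t(x,y)^{1-\frac2n}.
\]
The factor $t^{1/n-1}$ is integrable at $0$. Hence (b) holds for as long as $d_t(x,y)\le s/16$. If $y\in B_0(x,s/32)$ and $\alpha_1$ is small, (b) keeps $d_t(x,y)$ strictly below $s/16$. So (b) and the inclusion of balls hold up to time $t_1$.

For volumes we use a differential inequality, as in \cite{M2,LL}. Let $E\subset B_0(x,s/32)$ and $Y(t)=(\Vol_tE)^{2/n}$. Since $|\mathcal R|\le n(as^{-2}+w)$, H\"older's inequality and \eqref{w-bound} give $|Y'|\le Ca(s^{-2}Y+v^{2/n})$. Therefore
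\[
|Y(t)-Y(0)|\le Cat\big(s^{-2}Y(0)+v^{2/n}\big).
\]
If $\Vol_0E\ge v(\sqrt t/2)^n$, the right side is at most $CaY(0)$, which gives (c).

Finally take $E=B_0(x,\sqrt t/2)$. For $\alpha_1$ small, (b) gives $E\subset B_t(x,\sqrt t)$, and (c) gives $\Vol_tE\ge\frac12v(\sqrt t/2)^n$.
\end{proof}

We now show that $\kappa\ge2^{-n-1}v$ on
\[
\mathcal D=\{(y,t):0<t\le T,\ d_0(x_0,y)\le3r/4-2\ell\sqrt t\}.
\]
This holds for small $t$, because $\kappa(\cdot,t)\to\omega_n$ uniformly on $\overline{B_0(x_0,3r/4)}$. Suppose that it holds for $t\le t_*$. Let $(x,t_1)\in\mathcal D$ with $t_1\le4t_*$, and put $s=\ell\sqrt{t_1}$. If $y\in B_0(x,s)$ and $t\le t_1$, then $(y,t/4)\in\mathcal D$ and $B_{t/4}(y,\sqrt t/2)\subset B_t(y,\sqrt t)$. Hence
\[
\kappa(y,t)\ge2^{-n-1}\kappa(y,t/4)\ge4^{-n-1}v .
\]
Claim~\ref{conditional} gives $\kappa(x,t_1)\ge2^{-n-1}v$. So the bound holds for $t\le4t_*$, and by induction on all of $\mathcal D$.

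Since $\mathcal D\supset B_0(x_0,r/2)\times(0,T]$, the claim applies with $t_1=T$ and $(x,s)=(x_0,r)$. Together with \eqref{w-bound}, this gives (a), (c) and (d). It also applies with $x\in\Omega$ and $s=r/2$, which gives (b).
\end{proof}

Next we transfer volume doubling and a Poincar\'e inequality from $g(t)$ back to $g_0$.

\begin{lma}\label{poincare}
There are $\delta_1(n),\theta(n)\in(0,1)$ with the following property. Suppose that $B_0(x,r)$ is $(v,\delta_1)$-regular and that $g_0$ satisfies $\F(\delta_1,\delta_1r^{-2})$ on it. Then for $0<s\le\theta r$ and Lipschitz $\varphi$,
\begin{gather}
\Vol_0B_0(x,10s)\le C\,\Vol_0B_0(x,s/2)\le C^2s^n,\label{doubling}\\
\inf_{c\in\R}\int_{B_0(x,s)}|\varphi-c|^2\dv_0\le Cs^2\int_{B_0(x,3s)}|\nabla\varphi|^2\dv_0 .\label{PI}
\end{gather}
\end{lma}

\begin{proof}
Let $r=1$ and $N=3n(n+1)$. Fix a small $a=a(n)\le\min\{\alpha_1,L^{-1},N^{-1}\}$ and put $\delta_1=a/(2L)$. For $\theta$ small, Proposition~\ref{local} gives a flow on $B_0(x,3/4)\times[0,\theta^2]$ with $u\le a/t$. Proposition~\ref{distortion} applies to it on $B_0(x,1/2)$, with $\Omega=B_0(x,1/256)$. We also require $(11+\beta)\theta<1/256$.

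Let $h=g(s^2)$ and $D=B_h(x,2s)$. By Lemma~\ref{balls}, $B_h(x,11s)\Subset\Omega$. If $a$ is small, Proposition~\ref{distortion}(b) gives
\begin{gather*}
B_h(x,s/4)\subset B_0(x,s/2),\qquad B_0(x,10s)\subset B_h(x,11s),\\
B_0(x,s)\subset D\subset B_0(x,3s).
\end{gather*}
By part (c), the $g_0$-volume and the $h$-volume of any Borel set between $B_0(x,s/2)$ and $\Omega$ agree up to a factor $2$. Since $|\Rm(h)|\le s^{-2}$, the Bishop--Gromov inequality for $h$ gives \eqref{doubling}. It follows that $\Vol_0D$ and $\Vol_hD$ are comparable to $V=\Vol_0B_0(x,s)\ge vs^n$.

Let $f_t(y)=\int_0^tu(y,t')\,dt'$ and $f=f_{s^2}$. Then
\begin{equation}\label{compare}
e^{-2nf_t}g_0\le g(t)\le e^{2nf_t}g_0,\qquad e^{-nf_t}\le\frac{d\mathrm{vol}_t}{d\mathrm{vol}_0}\le e^{nf_t}.
\end{equation}
We claim that
\begin{equation}\label{exp}
\int_De^{Nf}\dv_0\le CV .
\end{equation}
Let $w=(u-4a)_+$ and $\sigma\le s^2$. At a point where $f_\sigma\ge1$, we have
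\[
\int_0^\sigma w\,\mathbf 1_{\{f_t<1\}}\,dt\ge1-4a\sigma\ge\tfrac12 .
\]
By Minkowski's inequality, \eqref{compare} and Proposition~\ref{distortion}(d), the left side has $L^p(\Omega,g_0)$ norm at most $C\sigma v^{1/p}$. Thus $\Vol_0(\Omega\cap\{f_\sigma\ge1\})\le Cv\sigma^{n/2}$. For $\lambda\ge0$ take $\sigma=e^{-\lambda}s^2$. Since $u\le a/t$, we have $f\le f_\sigma+a\lambda$, and so
\[
\Vol_0\big(\Omega\cap\{f\ge1+a\lambda\}\big)\le CVe^{-n\lambda/2}.
\]
As $Na\le1<n/2$, integration in $\lambda$ proves \eqref{exp}.

Put $q=2n/(n+1)$, whose Sobolev conjugate is $2n/(n-1)$. The lower Ricci bound for $h$ gives the Sobolev--Poincar\'e inequality \cite{Buser,HK}: for some $c\in\R$,
\[
\Big(\fint_D|\varphi-c|^{\frac{2n}{n-1}}\dv_h\Big)^{\frac{n-1}n}\le Cs^2\Big(\fint_D|\nabla\varphi|_h^q\dv_h\Big)^{2/q}.
\]
By \eqref{compare} and \eqref{exp}, $\fint_De^{n^2f}\dv_h\le C$. Using H\"older's inequality twice, we obtain
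\begin{align*}
\fint_D|\varphi-c|^2\dv_0&\le C\fint_D|\varphi-c|^2e^{nf}\dv_h
\le Cs^2\Big(\fint_D|\nabla\varphi|_h^q\dv_h\Big)^{2/q}\\
&\le Cs^2\Big(\fint_D|\nabla\varphi|_{g_0}^qe^{3nf}\dv_0\Big)^{2/q}\\
&\le Cs^2\Big(\fint_De^{Nf}\dv_0\Big)^{1/n}\fint_D|\nabla\varphi|_{g_0}^2\dv_0 .
\end{align*}
Together with \eqref{exp}, this gives \eqref{PI}.
\end{proof}

We can now drop the form bound from the hypotheses.

\begin{thm}\label{sobolev}
There is $\e_1(n)>0$ such that, if $B_0(x_0,r)$ is $(v,\e_1)$-regular, then \eqref{main-sobolev} holds on $B_0(x_0,r/2)$, and \eqref{doubling} holds at $x_0$ for $s\le\theta r/2$.
\end{thm}

\begin{proof}
Let $r=1$ and $\e_1\le\delta_1$. All quantities refer to $g_0$. Consider the statement
\[
\mathcal P(\sigma):\quad\F(\delta_1,\delta_1\sigma^{-2})\text{ holds on }B(x,\sigma)\text{ whenever }d(x_0,x)+2\sigma\le1 .
\]
It is true for small $\sigma$, since the curvature is bounded on $B(x_0,1)$. Assume $\mathcal P(\sigma)$, let $d(x_0,x)+4\sigma\le1$, and put $U=B(x,2\sigma)$. Lemma~\ref{poincare} applies to $B(y,\sigma)$ for every $y\in U$. We derive a Sobolev inequality on $U$ by the standard argument \cite{SC,BCLS}, keeping track of $v$.

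Let $\varphi$ be Lipschitz with compact support in $U$, and put $\mathcal E(\varphi)=\int(|\nabla\varphi|^2+\sigma^{-2}\varphi^2)$. For $s\le\theta\sigma$, take a maximal $s$-separated set $\{y_i\}$ in the support of $\varphi$. The balls $B(y_i,s)$ cover the support. By \eqref{doubling}, the balls $B(y_i,3s)$ have overlap at most $C$. Summing \eqref{PI}, with $c$ the mean of $\varphi$ on $B(y_i,s)$, we get
\[
\|\varphi\|_{L^2}^2\le Cs^2\mathcal E(\varphi)+Cv^{-1}s^{-n}\|\varphi\|_{L^1}^2 .
\]
For $s>\theta\sigma$ this holds trivially once $C\ge\theta^{-2}$. Let $m=\Vol\{\varphi\ne0\}$, so that $\|\varphi\|_{L^1}^2\le m\|\varphi\|_{L^2}^2$. Choosing $s$ with $vs^n=2Cm$ gives
\begin{equation}\label{FK}
\|\varphi\|_{L^2}^2\le C(m/v)^{2/n}\mathcal E(\varphi).
\end{equation}
Apply \eqref{FK} to $\varphi_k=\min\{(|\varphi|-2^k)_+,2^k\}$ for $k\in\mathbb Z$. With $b_k=2^{2nk/(n-2)}\Vol\{|\varphi|>2^k\}$, it yields $b_{k+1}\le Cv^{-2/n}b_k^{2/n}\mathcal E(\varphi_k)$. Since $\sum_k\mathcal E(\varphi_k)\le\mathcal E(\varphi)$, summation gives
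\begin{equation}\label{sob-step}
\|\varphi\|_{L^{2n/(n-2)}}^2\le C\Big(\sum_kb_k\Big)^{1-2/n}\le Cv^{-2/n}\mathcal E(\varphi).
\end{equation}

By H\"older's inequality, $\int|\Rm|\varphi^2\le C\e_1\mathcal E(\varphi)$, where the powers of $v$ have cancelled. Choose $\e_1$ with $4C\e_1\le\delta_1$. Then $\mathcal P(\sigma)$ implies $\mathcal P(2\sigma)$, so $\mathcal P(1/4)$ and $\mathcal P(1/2)$ hold. The first assertion is \eqref{sob-step} with $\sigma=1/4$ and $x=x_0$. The second is Lemma~\ref{poincare} on $B(x_0,1/2)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Let $R=r$ if $r<\infty$, and let $R$ be arbitrarily large otherwise. Every ball of radius $R$ is $(v,\e)$-regular. Theorem~\ref{sobolev} gives \eqref{main-sobolev}, and it gives \eqref{doubling} at every point for $s\le\theta R/2$. Chaining along geodesics extends the doubling property to radii up to $2R$. This proves \eqref{main-doubling}. It also shows that each ball of radius $2R$ is covered by at most $C$ balls of radius $R/256$.

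By \eqref{main-sobolev} and H\"older's inequality, $\F(C\e,C\e r^{-2})$ holds on all balls of radius $r/2$. For $\e_0$ and $T_0$ small, Theorem~\ref{form} gives a complete flow on $[0,T_0r^2)$ with $u\le a/t$, where $a=C_1(n)\e$. We enlarge $C_1$, and then decrease $\e_0$ and $T_0$, so that Proposition~\ref{distortion} applies on every ball $B_0(x,R/2)$ for $t<T_0R^2$. Its part (b) is our assertion (c).

By Cheeger--Gromov--Taylor \cite[Theorem 4.3]{CGT}, the bounds $|\Rm|\le s^{-2}$ and $\Vol B(x,s)\ge\kappa s^n$ imply $\inj(x)\ge c(n)\kappa s$. With Proposition~\ref{distortion}(a), this completes (a).

For $\Omega=B_0(x,R/256)$, parts (c) and (d) of the proposition and \eqref{main-doubling} give
\[
\int_\Omega u^p\dv_t\le Ca^p\big(v+R^{-n}\Vol_t\Omega\big)\le C\e^p .
\]
If $r=\infty$, we let $R\to\infty$. If $r<\infty$, then $B_t(x,r)\subset B_0(x,2r)$ by Lemma~\ref{balls}, and we use the covering above. This proves (b).
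\end{proof}

\begin{rem}\label{rem-local}
The argument is local. Suppose only that one ball $B_0(x_0,1)\Subset M$ is $(v,\e)$-regular, with $\e\le\e(n)$. Theorem~\ref{sobolev} gives $\F(C\e,C\e)$ on $B_0(x_0,1/2)$. Proposition~\ref{local} with a fixed $a=a(n)$, followed by Theorem~\ref{pseudo}(b), gives a flow on $B_0(x_0,1/4)\times[0,T(n)]$ with $|\Rm|\le C(\e t^{-1}+1)$. Proposition~\ref{distortion} applies to this flow on smaller balls.
\end{rem}

\section{Applications to gap theorems}\label{sec-app}

Huang and Peng \cite{HP} gave a diffeomorphism criterion for immortal flows whose injectivity radius is at least $c\sqrt t$. We need a variant which improves the constant $c$, and which also covers simply connected manifolds that may be collapsed.

\begin{lma}\label{immortal}
Let $g(t)$, $t\in[0,\infty)$, be a complete Ricci flow on $M^n$ with $u\le a/t$, where $0<a\le\frac1{4n}$. Suppose that $M$ is simply connected, or that $\inj(g(t))\ge c\sqrt t$ for some $c>0$ and all $t$. Then $\inj(g(t))\ge\sqrt{t/a}$ for all $t>0$, and $M$ is diffeomorphic to $\R^n$.
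\end{lma}

\begin{proof}
Between times $s\le t$, lengths change by a factor at most $(t/s)^{1/4}$. The map $\exp_x^{g(t)}$ is non-singular on the ball of radius $\pi\sqrt{t/a}$. By Klingenberg's lemma, the first assertion follows once we exclude a non-trivial $g(t_0)$-geodesic loop at $x$ of length less than $2\sqrt{t_0/a}$.

Suppose that such a loop exists. By the implicit function theorem, its initial velocity continues to a family $W(t)\in T_xM$ with $\exp_x^{g(t)}W(t)=x$. Let $\gamma_t$ be the corresponding loops and $l(t)$ their lengths. The first variation formula gives $|l'|\le l/(4t)$. So for $t\ge t_0$,
\[
0<l(t)\le l(t_0)(t/t_0)^{1/4}<2\sqrt{t/a},
\]
and the family continues for all $t\ge t_0$. For large $t$ this contradicts $\inj(g(t))\ge c\sqrt t$.

If instead $M$ is simply connected, follow the loops $\gamma_s$ from $s=t$ back to $s=t_0$, and then use a fixed piecewise smooth null-homotopy of $\gamma_{t_0}$. This contracts $\gamma_t$ through loops at $x$ of $g(t)$-length $O(t^{1/4})$. For large $t$ these lengths are less than $\pi\sqrt{t/a}$, so the loops lift continuously under $\exp_x^{g(t)}$ to paths starting at $0$. The endpoints of the lifts lie in a discrete set, and hence coincide. Thus $W(t)=0$, a contradiction.

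A compact set has $g(t)$-diameter $O(t^{1/4})$ as $t\to\infty$. It therefore lies in $B_t(x,\frac12\sqrt{t/a})$ for large $t$. So $M$ is a union of smoothly embedded closed discs, each in the interior of the next. By the disc theorem \cite{Palais}, the region between two consecutive discs is diffeomorphic to $S^{n-1}\times[0,1]$. A diffeomorphism from the first disc to a Euclidean ball extends over these regions one at a time. This gives a diffeomorphism $M\to\R^n$, in every dimension.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{gap}]
In case (a), Theorem~\ref{form} gives a complete flow on $[0,\infty)$ with $u\le C\delta_0/t$. We apply Lemma~\ref{immortal} to its lift to the universal cover.

In case (b), Lemma~\ref{immortal} applies to the flow of Theorem~\ref{main}, with $a=C\e$. So $M$ is diffeomorphic to $\R^n$. Given $x$ and $s$, put $t=s^2$. For $\e_0$ small, $\inj(g(t))\ge2s$ and $|\Rm(g(t))|\le C\e s^{-2}$. The Bishop and G\"unther inequalities then give
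\[
|\Vol_tB_t(x,s')-\omega_ns'^n|\le C\e s^n\qquad(s'\le2s).
\]
By Theorem~\ref{main}(c),
\[
B_t\big(x,(1-C\e)s\big)\subset B_0(x,s)\subset B_t\big(x,(1+C\e)s\big).
\]
Hence $|\Vol_tB_0(x,s)-\omega_ns^n|\le C\e s^n$. Proposition~\ref{distortion}(c), applied on a large ball with $E=B_0(x,s)$, gives the same estimate for $\Vol_0B_0(x,s)$.
\end{proof}

\end{document}
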